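\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ml}{\mathcal{M}_{\rm loc}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The Dirichlet problem in function lattices]
{The Dirichlet problem for elliptic systems in function lattices:
necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem in $\R^n_+$ for a second-order, homogeneous,
elliptic system with constant complex coefficients, with the datum in a function
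lattice $\X$ and the nontangential maximal function in a function lattice $\Y$.
If the members of $\Y$ have local distribution functions of size $o(1/\lambda)$
and grow on average at most like $e^{A\sqrt{|x|}}$, we show that the problem is
well-posed exactly when the Hardy-Littlewood maximal operator maps $\X$ into
$\Y$. Both hypotheses are sharp, and all K\"othe function spaces satisfy them.
We then determine, with no integrability assumption, all well-posed pairs for
which $\Y$ is stable under a change of aperture. The criterion does not depend
on the system. It involves singular measures and a Hermite interpolation problem
attached to $\Y$. In particular, we find all $A_\infty$ weights for which the
weighted $L^p$-Dirichlet problem, $1<p<\infty$, is well-posed. A Fatou type
theorem is also obtained.
\end{abstract}

\maketitle

\section{Introduction, Main Results, and Examples}\label{S1}

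Let $n\ge2$, put $d:=n-1$, and write the points of $\R^n_+$ as $(x,t)$ with
$x\in\R^d$ and $t>0$. Throughout,
\begin{equation}\label{L}
Lu:=\Big(\sum_{r,s,\beta}a^{\alpha\beta}_{rs}\partial_r\partial_su_\beta
\Big)_{1\le\alpha\le M}
\end{equation}
is an $M\times M$ system with constant complex coefficients which, for some
$c>0$, obeys the Legendre-Hadamard condition
\begin{equation}\label{LH}
{\rm Re}\sum a^{\alpha\beta}_{rs}\xi_r\xi_s\overline{\eta_\alpha}\eta_\beta
\ge c|\xi|^2|\eta|^2,\qquad \xi\in\R^n,\ \eta\in\mathbb{C}^M .
\end{equation}
A {\tt null-solution} is a smooth function $u$ with $Lu=0$, defined in $\R^n_+$
unless we say otherwise. We write $P_t$ for the Agmon-Douglis-Nirenberg Poisson
kernel of $L$ (see Theorem~\ref{A1}), and
\[
\cP f(x,t):=(P_t*f)(x)\quad\text{for }f\in L^1_*:=L^1\big(\R^d,(1+|x|)^{-n}dx\big).
\]
Fix $\kappa>0$, and set $\Gamma(x):=\{(y,t):|x-y|<\kappa t\}$ and
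$\cN u(x)=\cN_\kappa u(x):=\sup_{\Gamma(x)}|u|$. Nontangential traces are limits
within these cones. By $\cM$ we denote the Hardy-Littlewood maximal operator
over centered balls in $\R^d$, and by $\Ml$ its version with radii at most $1$.
Measures are positive, and singular means singular with respect to Lebesgue
measure.

A {\tt function lattice} is a linear space $\Y$ of measurable, a.e.\ finite
functions on $\R^d$ which contains every measurable $f$ with $|f|\le|g|$ for some
$g\in\Y$. Membership of vector-valued functions is understood componentwise.
The $(\X,\Y)$-Dirichlet problem is
\begin{equation}\label{D}
\left\{\begin{array}{l}
u\in C^\infty(\R^n_+),\quad Lu=0\ \text{ in }\R^n_+,\\[3pt]
\cN u\in\Y,\\[3pt]
u\big|^{\rm n.t.}_{\partial\R^n_+}=f\in\X\quad\text{a.e.\ in }\R^d .
\end{array}\right.
\end{equation}
It is {\tt well-posed} if each datum has exactly one solution, and $\Y$ is a
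{\tt uniqueness class} if $f=0$ forces $u=0$. When $\Y=\X$ we speak of the
$\X$-Dirichlet problem.

Martell, D.~Mitrea, I.~Mitrea and M.~Mitrea \cite[Theorem~1.1]{MMMM16} proved
that \eqref{D} is well-posed if $\cM\X\subset\Y$ and the members of $\Y$ are
integrable against $(1+\log_+|x|)/(1+|x|^{n-1})$. It is now known that the weight
$(1+|x|)^{1-n}$ suffices, and that $(1+|x|)^{-n}$ suffices for reflection
invariant systems \cite{DMMM}. Our first result relaxes this hypothesis, both
locally and at infinity, up to the point where uniqueness fails. It also provides
a converse.

\begin{theorem}\label{T1}
Let $\Y$ be a function lattice such that each $g\in\Y$ satisfies
\begin{align}
&\lim_{\lambda\to\infty}\lambda\,\big|\{x\in B:|g(x)|>\lambda\}\big|=0
\quad\text{for every ball }B\subset\R^d,\label{H1}\\
&\int_{\R^d}|g(x)|^r\,e^{-A\sqrt{|x|}}\,dx<\infty
\quad\text{for some $r,A>0$, depending on $g$.}\label{H2}
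\end{align}
\begin{enumerate}
\item[(a)] $\Y$ is a uniqueness class. If $\X$ is any collection of measurable
functions with $\cM\X\subset\Y$, then \eqref{D} is well-posed, its solution is
$u=\cP f$, and $\cN u\le C\cM f$.
\item[(b)] If $\X$ is a function lattice and \eqref{D} has a solution for every
datum, then $\cM\X\subset\Y$.
\end{enumerate}
Both hypotheses are sharp. Part {\rm(a)} fails for every $L$ if the quantity in
\eqref{H1} is only required to be bounded. Given any $n$, $\kappa$ and
$\gamma>1/2$, it fails for some real scalar $L$ if $\sqrt{|x|}$ is replaced by
$|x|^\gamma$ in \eqref{H2}.
\end{theorem}

For the $\X$-Dirichlet problem in a K\"othe function space (that is, a Banach
function space on $\R^d$ in the sense of \cite{BS}), it is assumed in
\cite[Theorem~1.4]{MMMM16} that $\cM$ is bounded on both $\X$ and its K\"othe
dual. The converse given there uses the Laplacian, and presupposes the Poisson
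formula and a norm estimate. None of this is needed.

\begin{corollary}\label{C2}
The $\X$-Dirichlet problem is well-posed for every function lattice with
$\cM\X\subset\X$. Moreover, for any one system $L$ and any K\"othe function
spaces $\X,\Y$, the following are equivalent:
\begin{enumerate}
\item[(i)] problem \eqref{D} has a solution for every datum;
\item[(ii)] problem \eqref{D} is well-posed, $u=\cP f$, and
$\|\cN u\|_\Y\le C\|f\|_\X$;
\item[(iii)] $\cM:\X\to\Y$ is bounded.
\end{enumerate}
\end{corollary}

Although sharp, conditions \eqref{H1}-\eqref{H2} are not necessary for an
individual lattice, and in their absence neither is $\cM\X\subset\Y$. We turn to
an exact criterion. For an arbitrary function $U$ on $\R^n_+$ and
$k\in\mathbb{N}$, consider the tangential maximal function of Fefferman and Stein
\cite{FS},
\[
\cT_kU(x):=\sup_{(y,t)\in\R^n_+}|U(y,t)|\,\min\{1,t/|x-y|\}^k .
\]
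Call a function lattice $\Y$ {\tt regular} if it contains the characteristic
function of some ball, and if $\cN U\in\Y$ always implies $\cT_kU\in\Y$ for some
$k$. For a quasi-Banach lattice, the second requirement says exactly that the
condition $\cN U\in\Y$ does not depend on the aperture (Lemma~\ref{Lreg}). Taking
for $U$ the characteristic function of a point, we see that a regular lattice
contains $(1+|x|)^{-k}$ for some $k$, and so all bounded functions with compact
support.

The singularities that $\Y$ tolerates and the decay that it imposes are counted by
\begin{equation}\label{nu}
\begin{aligned}
\nu(a)&:=\#\big\{j\in\mathbb{N}_0:\ |x-a|^{-d-j}\one_{B(a,1)}\in\Y\big\},
\qquad a\in\R^d,\\
\nu(\infty)&:=\#\big\{j\in\mathbb{N}_0:\ (1+|x|)^{-d-j}\notin\Y\big\}.
\end{aligned}
\end{equation}
Let $Z:=\{a\in\R^d:\nu(a)>0\}$, let $\Pi$ be the space of polynomials of degree
less than $\nu(\infty)$, and for smooth $\varphi$ put
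\[
J\varphi:=\big(\partial^\alpha\varphi(a)\big)_{a\in Z,\ |\alpha|<\nu(a)} .
\]
We say that $J|_\Pi$ is onto if every array of numbers with these indices equals
$Jq$ for some $q\in\Pi$. This is automatic if $Z=\emptyset$. For regular $\Y$ it
forces the index set to be finite, because $\dim\Pi<\infty$. If $J|_\Pi$ is also
injective we call $\nu$ {\tt poised}, and we let $H\varphi\in\Pi$ be the Hermite
interpolant defined by $JH\varphi=J\varphi$. For a poised $\nu$ with
$Z\neq\emptyset$, set
\begin{gather}
\omega(x):=(1+|x|)^{\nu(\infty)}\prod_{a\in Z}\min\{1,|x-a|\}^{\nu(a)},
\qquad\delta(x):={\rm dist}(x,Z),\label{omega}\\
\Lambda(x,y):=\frac{\omega(y)}{\omega(x)\,\delta(x)^{d-1}(\delta(x)+|x-y|)},
\notag\\
\cM_\nu f(x):=\frac{\cM(\omega f)(x)}{\omega(x)}
+\int_{\R^d}\Lambda(x,y)|f(y)|\,dy.\notag
\end{gather}
The only poised $\nu$ with $Z=\emptyset$ is $\nu\equiv0$. In that case $H=0$, and
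we set $\cM_\nu:=\cM$.

\begin{theorem}\label{T3}
Let $\Y$ be a regular function lattice, and consider the condition
\begin{equation}\label{S}
\begin{array}{c}
\Ml\mu\notin\Y\text{ for every nonzero, finite, compactly supported,}\\
\text{singular measure $\mu$ without atoms.}
\end{array}
\end{equation}
\begin{enumerate}
\item[(a)] $\Y$ is a uniqueness class if and only if \eqref{S} holds and
$J|_\Pi$ is onto.
\item[(b)] Let $\X\ne\{0\}$ be any function lattice. Then \eqref{D} is
well-posed if and only if \eqref{S} holds, $\nu$ is poised, and
$\cM_\nu\X\subset\Y$. In this case the solution is
\begin{equation}\label{sol}
u(x,t)=\int_{\R^d}\big(\Phi_{x,t}-H\Phi_{x,t}\big)(y)f(y)\,dy,
\qquad\Phi_{x,t}(y):=P_t(x-y),
\end{equation}
and it satisfies $\cN u\le C\cM_\nu f$ outside $Z$.
\end{enumerate}
In particular, neither property depends on $L$.
\end{theorem}

For weighted Lebesgue spaces the criterion becomes explicit.

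\begin{corollary}\label{C4}
Let $1<p<\infty$ and $w\in A_\infty(\R^d)$. The $L^p(w)$-Dirichlet problem is
well-posed if and only if either $w\in A_p$, or there are a finite set
$Z\neq\emptyset$ and a poised $\nu:Z\cup\{\infty\}\to\mathbb{N}$ such that, with
$\omega,\delta$ as in \eqref{omega},
\begin{equation}\label{Ap}
w\,\omega^{-p}\in A_p\quad\text{and}\quad w\,(\omega\delta^{d-1})^{-p}\in A_p .
\end{equation}
In both cases $\|\cN u\|_{L^p(w)}\le C\|f\|_{L^p(w)}$.
\end{corollary}

\noindent\textbf{Example 1: Integrable data.}
Let $\Y$ consist of those $g\in L^{1,\infty}(\R^d)$ with
$\lambda|\{|g|>\lambda\}|\to0$ as $\lambda\to\infty$. Then $\cM L^1\subset\Y$ by
\eqref{weak} below. Hence, by Theorem~\ref{T1}, the $(L^1,\Y)$-Dirichlet problem
is well-posed for every $L$.

\medskip
\noindent\textbf{Example 2: Rearrangement invariant spaces.}
A rearrangement invariant quasi-Banach lattice $\Y\ne\{0\}$ is regular, by
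Lemma~\ref{Lreg} and the classical inequality
$|\{\cN_{2\kappa}U>\lambda\}|\le C|\{\cN_\kappa U>\lambda\}|$. If
$|x|^{-d}\one_{B(0,1)}\in\Y$, then $Z=\R^d$. Otherwise $Z=\emptyset$, and
\eqref{S} holds by Lemma~\ref{Lsing}. Thus, for a function lattice
$\X\neq\{0\}$, problem \eqref{D} is well-posed if and only if
$|x|^{-d}\one_{B(0,1)}\notin\Y$ and $\cM\X\subset\Y$.

\medskip
\noindent\textbf{Example 3: Weights outside $A_p$.}
Consider a weight comparable to a power of $|x-a|$ near each of finitely many
points $a$, to a power of $|x|$ near infinity, and to $1$ elsewhere. It lies in
$A_p$ exactly when all the exponents lie in $(-d,d(p-1))$. By
Corollary~\ref{C4}, for $\gamma>-d$ the $L^p(|x|^\gamma)$-Dirichlet problem is
therefore well-posed if and only if
\[
(\gamma+d)/p\notin\{d,d+1,d+2,\dots\},
\]
while $\cM$ is bounded only for $(\gamma+d)/p<d$. With several points, their
position matters. Let $n=3$, let $Z\subset\R^2$ have three elements, and let
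$w(x)={\rm dist}(x,Z)^3(1+|x|)^2$. For $\Y=L^2(w)$ we find $\nu=1$ on $Z$ and
$\nu(\infty)=2$, and \eqref{Ap} holds. So the $L^2(w)$-Dirichlet problem is
well-posed if and only if the three points are not collinear.

\medskip
Some hypothesis on $\Y$ is unavoidable. Lemma~\ref{Lexp} shows that, for the
Banach lattices $e^xL^\infty(\R)$ and $e^xL^2(\R)$ respectively, parts (a) and (b)
of both theorems can fail. We give no criterion for lattices that are covered by
neither theorem.

We end this section with comments on earlier work. The uniqueness proofs in
\cite{MMMM16,DMMM} use the Green function and a divergence theorem, and need
$\cN u$ to be locally integrable. The survey \cite{MMMM19} has further Fatou type
theorems, treats bounded data and data of sublinear growth, and records the
counterexample in $L^{1,\infty}$ that we use for the sharpness of \eqref{H1}.
Weighted Banach function spaces are treated in \cite{CMM,Ma}, under maximal
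estimates on both the space and its dual. Example~3 shows that, in the weighted
setting, solvability with estimates does not imply the boundedness of $\cM$
unless the solution is required to be $\cP f$.

For harmonic functions, conditions of type \eqref{H1} go back to Aleksandrov's
work on the $A$-integral \cite{Al}. Gevorkyan \cite{Ge} used them to prove
uniqueness for Franklin series. Our Theorem~\ref{Ttrace} also tests against
splines. It produces a singular measure by means of two classical probabilistic
devices, multiplicative decomposition (cf.\ \cite{IW}) and the measure associated
with a nonnegative martingale (cf.\ \cite{Fo}).

The weights $|Q|^pv$, with $Q$ a polynomial and $v\in A_p(\R)$, and the idea of
subtracting an interpolating polynomial, come from the work of Str\"omberg and
Wheeden \cite{SW82} and Adams \cite{Ad82,Ad83} on weighted Hardy spaces and the
Hilbert transform; see also \cite{SW85}. For $n=2$ these are the weights in
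Corollary~\ref{C4}, and the case $n=2$, $L=\Delta$ of that corollary is close to
a restatement of their results. The point of Theorem~\ref{T3} is that this
mechanism accounts for every well-posed problem, for all systems, dimensions and
regular lattices.

\section{Preliminaries}\label{S2}

The two facts about $L$ that we take from the literature are stated in the
appendix. Let $e_1:=(1,0,\dots,0)\in\mathbb{C}^M$. Fix
$\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$, and
put $\chi_{x,\rho}:=\chi((\cdot-x)/\rho)$. Define
\[
\Omega(x,\rho):=B(x,\rho)\times(0,\rho),\qquad
\Theta_kU(x,\rho):=\sup_{(y,t)\in\Omega(x,\rho)}(t/\rho)^k|U(y,t)| .
\]
Then $\cT_kU(x)=\sup_{\rho>0}\Theta_kU(x,\rho)$. Also, $\Theta_kU$ decreases in
$k$, and $\rho^k\Theta_kU(x,\rho)$ increases with the box $\Omega(x,\rho)$.
Since $|U(y,t)|\le\cN U$ on $B(y,\kappa t)$, we have, as in \cite{FS},
\begin{equation}\label{FS}
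\Theta_kU(x,\rho)\le C\Big(\rho^{-d}\int_{B(x,(1+\kappa)\rho)}(\cN U)^r\Big)^{1/r}
\quad\text{if }r>0,\ k\ge d/r .
\end{equation}
We shall use the weak type inequality in the form
\begin{equation}\label{weak}
|\{\cM g>\lambda\}|\le\frac C\lambda\int_{\{|g|>\lambda/2\}}|g| .
\end{equation}

\begin{lemma}\label{Lreg}
Let $\Y$ be a function lattice containing the characteristic function of a ball.
If for each $g\in\Y$ there is $r>0$ with $(\cM|g|^r)^{1/r}\in\Y$, then $\Y$ is
regular. If $\Y$ is a quasi-Banach lattice, then it is regular if and only if
$\cN_\kappa U\in\Y$ implies $\cN_{2\kappa}U\in\Y$ for every $U$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{FS}. In the second, the condition is
necessary because $\cN_{2\kappa}U\le C\cT_kU$. Suppose it holds. Then
$\|\cN_{2\kappa}U\|_\Y\le C_0\|\cN_\kappa U\|_\Y$ for some $C_0$. Otherwise there
would be $U_j$ with $\sum_j\cN_\kappa U_j\in\Y$ and
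$\|\cN_{2\kappa}U_j\|_\Y\ge j$, and $U=\sup_j|U_j|$ would violate the condition.
Rescaling $t$ and iterating gives
$\|\cN_{2^j\kappa}U\|_\Y\le C_0^j\|\cN_\kappa U\|_\Y$. Finally,
$\cT_kU\le C\sum_{j\ge0}2^{-jk}\cN_{2^j\kappa}U$, and this series converges in
$\Y$ for large $k$.
\end{proof}

The next lemma is the familiar reverse weak type inequality.

\begin{lemma}\label{Lsing}
If $\mu\neq0$ is a finite singular measure, then
\[
\liminf_{\lambda\to\infty}\lambda\,|\{\Ml\mu>\lambda\}|>0 .
\]
\end{lemma}

\begin{proof}
The maximal dyadic cubes $Q$ with $\mu(Q)>\lambda|Q|$ carry $\mu$, because $\mu$
is singular. They satisfy $\mu(Q)\le2^d\lambda|Q|$, so their union has measure at
least $2^{-d}\mu(\R^d)/\lambda$. For large $\lambda$ their diameters are less
than $1$, and then $\Ml\mu>c\lambda$ on them.
\end{proof}

By \eqref{LH} the matrix $(a^{\alpha\beta}_{nn})$ is invertible, so $Lu=0$ can be
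solved for $\partial_t^2u$. By induction,
\begin{equation}\label{red}
\parbox{10.5cm}{each derivative of order $j\ge1$ of a null-solution $u$ is a
linear combination of the entries of $\nabla\partial_x^\alpha u$,
$|\alpha|=j-1$, with coefficients of total size at most $C^j$.}
\end{equation}
Call a null-solution {\tt $k$-moderate} if $\Theta_ku(0,R)<\infty$ for all $R$.
Put $\|\varphi\|_{k,\rho}:=\max_{j\le k+3}\rho^j\|\nabla^j\varphi\|_\infty$.
A standard argument gives such solutions a distributional trace.

\begin{lemma}\label{Ltr}
Let $u$ be $k$-moderate. Then
$\langle T_u,\varphi\rangle:=\lim_{t\to0}\int u(y,t)\varphi(y)\,dy$ exists for
all $\varphi\in C_c^{k+3}(\R^d)$, and
\begin{equation}\label{tr}
|\langle T_u,\varphi\rangle|\le C\rho^d\|\varphi\|_{k,\rho}\,\Theta_ku(x,2\rho)
\quad\text{if }\ {\rm supp}\,\varphi\subset\overline{B(x,\rho)} .
\end{equation}
If $\varphi\in C_c^\infty(\R^d)$, then $(u(\cdot,t)*\varphi)(x)$ is smooth in
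$\overline{\R^n_+}$, with boundary value $T_u*\varphi$.
\end{lemma}

\begin{proof}
We may assume $x=0$, $\rho=1$ and $\|\varphi\|_{k,1}=\Theta_ku(0,2)=1$. By
Theorem~\ref{A2}, $|u|+|\nabla u|\le Ct^{-k-1}$ in $\Omega(0,1)$. Let
$\psi(t):=\int u(y,t)\varphi(y)\,dy$. Using \eqref{red} and moving the tangential
derivatives onto $\varphi$, we get $|\psi^{(j)}(t)|\le Ct^{-k-1}$ for $j\le k+3$
and $t\le1$. Integrating $\psi^{(k+3)}$ a total of $k+2$ times, starting from
$t=1$, gives $|\psi'|\le C$. This proves the existence of the limit and
\eqref{tr}. For smooth $\varphi$, the same argument shows that every derivative
of the convolution is bounded on bounded sets.
\end{proof}

Let $f\in L^1_*$. For $(y,t)\in\Omega(x,R)$, Theorem~\ref{A1} gives
\[
|\cP f(y,t)|\le Ct^{-d}\int_{B(x,2R)}|f|
+Ct\int_{|z-x|\ge2R}\frac{|f(z)|}{|z-x|^n}\,dz .
\]
For $(y,t)\in\Gamma(x)$ it gives
$|\cP f(y,t)|\le Ct\int|f(z)|(t+|z-x|)^{-n}dz$. Thus $\cP f$ is $d$-moderate,
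and for each $x$,
\begin{equation}\label{Pgrowth}
\Theta_d\cP f(x,R)=O(R)\ \text{ as }R\to\infty,\qquad
\cP f=o(t)\ \text{ in $\Gamma(x)$ as }t\to\infty .
\end{equation}
Since $P_t$ is an approximate identity, $T_{\cP f}=f$.

\begin{lemma}\label{Lcp}
Given $k\in\mathbb{N}$ and $\eta>0$, there is $C_\eta$ such that all
null-solutions satisfy
\[
\Theta_{k+1}u(x,\rho)\le\eta\,\Theta_ku(x,2\rho)
+C_\eta\sup_{\Gamma(x)\cap\Omega(x,2\rho)}|u| .
\]
\end{lemma}

\begin{proof}
Take $x=0$ and $\rho=1$. If the claim fails, there are null-solutions $u_j$ with
$\Theta_{k+1}u_j(0,1)=1$ and $\Theta_ku_j(0,2)\le1/\eta$ which tend to $0$ in
$\Gamma(0)\cap\Omega(0,2)$. They form a normal family in $\Omega(0,2)$, and every
limit is real-analytic. Hence $u_j\to0$ locally uniformly in $\Omega(0,2)$. But
for every $\varepsilon\in(0,1)$,
\[
1=\Theta_{k+1}u_j(0,1)\le2^k\varepsilon/\eta+\sup_{B(0,1)\times[\varepsilon,1]}|u_j|,
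\]
which is impossible for small $\varepsilon$ and large $j$.
\end{proof}

\begin{lemma}\label{Lbd}
Let $u$ be $k$-moderate, with $T_u=0$ in $B(x,2\rho)$. Then $u$ is smooth up to
the base of $\Omega(x,\rho)$ and vanishes there. For all multi-indices $\beta$,
\[
\sup_{\Omega(x,\rho)}|\partial^\beta u|
\le C^{|\beta|+1}|\beta|!\,\rho^{-|\beta|}\,\Theta_ku(x,2\rho),
\qquad C=C(L,k).
\]
\end{lemma}

\begin{proof}
Take $x=0$ and $\rho=1$. Suppose first that $u$ is smooth up to the base of
$\Omega':=\Omega(0,7/4)$, bounded in $\Omega'$, and zero on the base. Let $D$ be
the distance to $\R^n_+\setminus\Omega'$, let $S:=\sup_{\Omega'}D^k|u|<\infty$,
and let $0<\varepsilon<1/4$. At a point $(y,t)\in\Omega'$ with
$t\ge\varepsilon D$ we have $D^k|u|\le C\varepsilon^{-k}\Theta_ku(0,7/4)$. At a
point with $t<\varepsilon D$, integrate $\partial_tu$ from $(y,0)$ and apply
\eqref{grad} with radius $D(y,t)/4$. This gives $D^k|u|\le C\varepsilon S$.
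Choosing $\varepsilon$ small, we conclude that
\[
\sup_{\Omega(0,3/2)}|u|\le CS\le C\Theta_ku(0,7/4).
\]
Tangential derivatives of $u$ are again null-solutions vanishing on the base.
So $j$ applications of \eqref{grad} with radius $1/(2j)$ give
$|\nabla\partial^\alpha_xu|\le(Cj)^j\sup_{\Omega(0,3/2)}|u|$ in $\Omega(0,1)$ for
$|\alpha|=j-1$. By \eqref{red} and $j^j\le e^jj!$, the stated estimates follow,
with $\Theta_ku(0,7/4)$ on the right. In particular,
$|u|\le Ct\,\Theta_ku(0,7/4)$ in $\Omega(0,1)$.

In general, Lemma~\ref{Ltr} allows us to apply this to mollifications of $u$ in
$x$. All the estimates pass to the limit.
\end{proof}

\section{Tools for Uniqueness and Necessity}\label{S3}

This section contains three results. The first says that a singular measure is
the only obstruction to the equality of the pointwise and distributional traces.
Its hypotheses include no integrability of $f$ or of $\cN u$.

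\begin{theorem}[Identification of the trace]\label{Ttrace}
Let $u$ be a null-solution such that, for some $k$, the function
$G(x):=\sup_{\rho\le1}\Theta_ku(x,\rho)$ is finite a.e. Let $O\subset\R^d$ be
open. Suppose that the nontangential trace of $u$ equals $fe_1$ a.e.\ in $O$,
where $f\ge0$. Suppose also that no nonzero finite singular measure $\mu$ with
compact support in $O$ satisfies
\begin{equation}\label{dom}
\Ml\mu\le C(1+G)\quad\text{in $\R^d$, for some constant }C .
\end{equation}
Then $u$ is $k$-moderate, $f\in L^1_{\rm loc}(O)$, and $T_u=fe_1$ in $O$.
\end{theorem}

\begin{theorem}[A Phragm\'en-Lindel\"of principle]\label{TPL}
Let $u$ be a null-solution with $\cN u<\infty$ a.e.\ and, for some $k$ and $C$,
$\Theta_ku(0,R)\le Ce^{C\sqrt R}$ for all $R\ge1$. If $T_u$ is a function
$f\in L^1_*$, then $u=\cP f$.
\end{theorem}

The third result is a substitute for the positivity of the harmonic Poisson
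kernel.

\begin{theorem}[Reverse maximal inequality]\label{Trev}
There is $C=C(L,\kappa)$ such that $\cM f\le C\,\cN\big(\cP(fe_1)\big)$
everywhere, whenever $0\le f\in L^1_*$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Ttrace}]
Each bounded set is covered by finitely many unit balls centered at points where
$G$ is finite. So $u$ is $k$-moderate. Write $T:=T_u$. At almost every $x\in O$
we have $G(x)<\infty$ and $u\to f(x)e_1$ in $\Gamma(x)$. At such a point,
Lemma~\ref{Lcp} applied to $u-f(x)e_1$ shows that
$\Theta_{k+1}(u-f(x)e_1)(x,\rho)\to0$ as $\rho\to0$. By \eqref{tr},
\begin{equation}\label{pv}
|\langle T-f(x)e_1,\varphi\rangle|\le o(1)\,\rho^d\|\varphi\|_{k+1,\rho}
\quad\text{as }\rho\to0,
\end{equation}
uniformly for $\varphi\in C^{k+4}$ supported in $\overline{B(x,\rho)}$.

Fix $c\in\mathbb{C}^M$ with ${\rm Re}\,c_1\le0$, and let
$S:={\rm Re}\,(c\cdot T)$. Steps 1--3 show that $S\le0$ in $O$.

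\smallskip
\emph{Step 1: a martingale.} Put $m:=k+6$ and $I:=\{0,\dots,m\}^d$. On
$I^{\mathbb{N}}$ consider the probability $\mathbb{P}$ under which the coordinates
$\xi_1,\xi_2,\dots$ are independent, each having $d$ independent binomial
$(m,\frac12)$ entries. Let $\mathcal{F}_j$ be generated by $\xi_1,\dots,\xi_j$.
The variable $\sum_i2^{-i}\xi_i$ has the law of a sum of $m$ independent uniform
points of $[0,1]^d$. Its density $b$ is therefore the $m$-fold convolution of
$\one_{[0,1]^d}$, a function of class $C^{k+4}$ supported in $[0,m]^d$. Set
$b_{z,s}:=s^{-d}b((\cdot-z)/s)$.

Fix $z$ and $s>0$ with $z+s[0,m]^d\subset O$ and $\rho_0:=ms\sqrt d\le1/8$.
Define
\[
Y_j:=z+s\sum_{i\le j}2^{-i}\xi_i,\quad Y:=\lim_jY_j,\quad
b_j:=b_{Y_j,2^{-j}s},\quad\rho_j:=2^{-j}\rho_0 .
\]
The conditional density of $Y$ given $\mathcal{F}_j$ is $b_j$. Hence
$b_j=\mathbb{E}[b_{j+1}|\mathcal{F}_j]$, the right side being a finite convex
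combination, and $V_j:=\langle S,b_j\rangle$ is a martingale. At every sample
point, $b_j$ is supported in a cube of diameter $\rho_j$ containing $Y_j$ and
$Y$. So \eqref{tr}, with $\rho=4\rho_j$, gives
\begin{equation}\label{VG}
|V_j|\le CG(x)\quad\text{whenever }|Y-x|\le3\rho_j .
\end{equation}
Since $Y$ has a density and takes values in $O$, \eqref{pv} shows that
$V_j\to f(Y)\,{\rm Re}\,c_1\le0$ $\mathbb{P}$-almost surely.

\smallskip
\emph{Step 2: a change of measure.} Suppose that $V_0>0$. Put $W_0:=V_0$ and
\[
W_{j+1}:=\frac{W_j\,V_{j+1}^+}{\mathbb{E}[V_{j+1}^+|\mathcal{F}_j]}
\ \text{ where }W_j>0,\qquad W_{j+1}:=0\ \text{ elsewhere}.
\]
By Jensen's inequality, $V_j^+\le\mathbb{E}[V_{j+1}^+|\mathcal{F}_j]$. By
induction, $(W_j)$ is a well-defined martingale with $0\le W_j\le V_j^+$. In
particular, $W_j\to0$ $\mathbb{P}$-almost surely. Kolmogorov's extension theorem
provides a measure $\mathbb{Q}$ on $I^{\mathbb{N}}$, of mass $V_0$, with
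$d\mathbb{Q}=W_j\,d\mathbb{P}$ on $\mathcal{F}_j$ for each $j$. Let $\mu$ be the
image of $\mathbb{Q}$ under $Y$. It is nonzero, finite, and compactly supported
in $O$.

\smallskip
\emph{Step 3: $\mu$ is singular and satisfies \eqref{dom}.} For each $\lambda>0$,
bounded convergence gives
\[
\mathbb{Q}\big(\sup_iW_i\le\lambda\big)\le\mathbb{Q}(W_j\le\lambda)
=\mathbb{E}\big[W_j\one_{\{W_j\le\lambda\}}\big]\longrightarrow0 .
\]
So $\sup_jV_j=\infty$ $\mathbb{Q}$-almost everywhere. By \eqref{VG} with $x=Y$,
the measure $\mu$ is carried by $\{G=\infty\}$. This set is Lebesgue null, and it
is Borel because $G$ is lower semicontinuous. Next, for any $x\in\R^d$ and
$j\ge0$, \eqref{VG} yields
\begin{align*}
\mu(B(x,\rho_j))&\le\mathbb{Q}(|Y_j-x|\le2\rho_j)
=\mathbb{E}\big[W_j\one_{\{|Y_j-x|\le2\rho_j\}}\big]\\
&\le CG(x)\,\mathbb{P}(|Y-x|\le3\rho_j)\le Cs^{-d}\rho_j^d\,G(x).
\end{align*}
This implies \eqref{dom}, contrary to the hypothesis. Therefore
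$V_0=\langle S,b_{z,s}\rangle\le0$ for all $z,s$ as in Step~1. If
$0\le\varphi\in C_c^\infty(O)$, then for small $s$ we get
\[
\langle S,\varphi*b_{0,s}\rangle=\int\varphi(z)\langle S,b_{z,s}\rangle\,dz\le0 .
\]
Letting $s\to0$ gives $\langle S,\varphi\rangle\le0$.

\smallskip
\emph{Step 4: conclusion.} Since $c$ was arbitrary, $T=\sigma e_1$ in $O$ for a
positive Radon measure $\sigma$ on $O$. Let $\mu$ be the restriction of its
singular part to a compact subset of $O$. If $\rho$ is small and $B(x,\rho)$
meets that subset, then
$\mu(B(x,\rho))\le|\langle T,\chi_{x,\rho}\rangle|\le C\rho^dG(x)$ by \eqref{tr}.
Thus \eqref{dom} holds, and so $\mu=0$. Hence $\sigma$ has a locally integrable
density. By \eqref{pv} with $\varphi=\chi_{x,\rho}$ and Lebesgue's
differentiation theorem, this density is $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TPL}]
We may assume $k\ge d$. Let $h:=u-\cP f$, so that $T_h=0$, and fix $x$ with
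$\cN u(x)<\infty$. By \eqref{Pgrowth}, $\Theta_kh(x,R)\le Ce^{C\sqrt R}$ for
$R\ge1$, and $h=o(t)$ in $\Gamma(x)$ as $t\to\infty$. Let $\psi(t)$ be a
component of $h(x,t)$. By Lemma~\ref{Lbd}, $\psi(0)=0$ and
\[
|\psi^{(j)}(t)|\le C^{j+1}j!\,R^{-j}e^{C\sqrt R}\qquad(0\le t<R,\ R\ge1).
\]
Thus the Taylor series of $\psi$ at $0$ is an entire function which agrees with
$\psi$ on $[0,\infty)$. Taking for $R$ a large multiple of $1+|\zeta|$ gives
$|\psi(\zeta)|\le Ce^{C\sqrt{|\zeta|}}$.

Now apply \eqref{an} in a ball centered at $(x,t)$, contained in $\Gamma(x)$, of
radius comparable to $t$. This gives $|\psi^{(j)}(t)|\le C^{j+1}j!\,t^{1-j}$ for
$t\ge1$. Expanding about such points $t$, we see that the entire function
$\psi(\zeta)/\zeta$ is bounded in a sector $|\arg\zeta|\le\varepsilon$. The
complementary sector has opening $2\pi-2\varepsilon$, and
$\frac12<\frac{\pi}{2\pi-2\varepsilon}$. By the classical Phragm\'en-Lindel\"of
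theorem, $\psi(\zeta)/\zeta$ is bounded in $\mathbb{C}$, hence constant. The
constant is $0$ because $\psi(t)=o(t)$. So $h(x,\cdot)=0$ for a.e.\ $x$, and
$h=0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trev}]
Let $u:=\cP(fe_1)$, and fix $x$ and $R>0$. Since $f\ge0$, \eqref{tr} with
$\varphi=\chi_{x,2R}$ gives
\begin{equation}\label{avg}
R^{-d}\int_{B(x,2R)}f\le C\,\Theta_{d+1}u(x,8R).
\end{equation}
Let $v:=\cP(f\one_{B(x,2R)}e_1)$. Since $|P_t|\le Ct^{-d}$, the quantity
$\Theta_dv(x,2R)$ is at most a constant times the left side of \eqref{avg}. By
Lemma~\ref{Lbd}, $\sup_{\Omega(x,R)}|u-v|\le C\Theta_{d+1}(u-v)(x,2R)$. These
facts give the first inequality below, and Lemma~\ref{Lcp} gives the second:
\[
\Theta_du(x,R)\le C\,\Theta_{d+1}u(x,8R)
\le\tfrac1{32}\Theta_du(x,16R)+C'\cN u(x).
\]
Here $C'$ depends only on $L$ and $\kappa$. By \eqref{Pgrowth},
$32^{-j}\Theta_du(x,16^jR)\to0$. Iteration therefore yields
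$\Theta_du(x,R)\le2C'\cN u(x)$ for all $R$, and \eqref{avg} finishes the proof.
\end{proof}

\section{Criteria for Well-posedness}\label{S4}

We now prove the results of \S\ref{S1} in the order in which they were stated.
The counterexamples use the real scalar operators
\begin{equation}\label{Lb}
L_b:=(\partial_t+b\,\partial_{x_1})^2+\Delta_x,\qquad b>0 .
\end{equation}
Every harmonic function of $\zeta:=x_1-bt+it$ is a null-solution of $L_b$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $u$ be a null-solution with $F:=\cN u\in\Y$ and nontangential trace $fe_1$,
where $f\ge0$. We may take $r<1$ in \eqref{H2}. Fix an integer $k\ge d/r$. By
\eqref{FS}, $\Theta_ku(0,R)\le Ce^{C\sqrt R}$ for $R\ge1$. Also, on any ball $B$,
the function $G$ of Theorem~\ref{Ttrace} is at most
$C(\cM(F^r\one_{B'}))^{1/r}$, where $B'$ is a larger ball. Since $r<1$,
\eqref{H1} gives $\int_{B'\cap\{F>\lambda\}}F^r=o(\lambda^{r-1})$. By
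\eqref{weak}, $G$ satisfies \eqref{H1} too. So, by Lemma~\ref{Lsing}, no nonzero
singular measure with compact support obeys \eqref{dom}.
Theorems~\ref{Ttrace} and \ref{TPL} now show that
\begin{equation}\label{rep}
f\in L^1_{\rm loc}(\R^d),\qquad\text{and}\qquad u=\cP(fe_1)\ \text{ if }f\in L^1_* .
\end{equation}

With $f=0$ this is the uniqueness in (a). If $\cM f\in\Y$, then $\cM f$ is finite
somewhere, so $f\in L^1_*$. The rest of (a) follows from Theorem~\ref{A1}.

For (b), let $0\le f\in\X$, and let $u$ be a solution with datum $fe_1$. If
$f\in L^1_*$, then \eqref{rep} and Theorem~\ref{Trev} give
$\cM f\le C\cN u\in\Y$. It remains to show that $f$ must lie in $L^1_*$. By
\eqref{rep}, the numbers $a_j:=2^{-jd}\int_{2^j\le|x|<2^{j+1}}f$, $j\ge1$, are
finite. Let $\tilde f:=\min\{1,j/a_j\}f$ on the $j$-th annulus, and
$\tilde f:=0$ on $B(0,2)$. Then $\tilde f\in\X\cap L^1_*$, so $\cM\tilde f$ is
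finite a.e.\ by the case just treated. Hence $\min\{a_j,j\}$ is bounded. Then so
is $a_j$, and $f\in L^1_*$.

As for sharpness, $u(x,t):=P_t(x)e_1$ is a nonzero null-solution with zero trace
off the origin, and $\cN u\le C|x|^{-d}\in L^{1,\infty}$. Next, we may assume
$1/2<\gamma<1$. The Mittag-Leffler function
$E(\zeta):=\sum_{j\ge0}\zeta^j/(j/\gamma)!$ is real on $\R$, satisfies
$|E(\zeta)|\le Ce^{|\zeta|^\gamma}$, and is bounded in the sector
$\Sigma:=\{\pi/(2\gamma)\le|\arg\zeta|\le\pi\}$; see \cite[\S18.1]{Er}. So
$u:={\rm Im}\,E(\zeta)$ is a nonzero null-solution of $L_b$ which vanishes at
$t=0$. At a point of $\Gamma(x)$ with $t\ge|x|$ we have
${\rm Re}\,\zeta\le-(b-\kappa-1)\,{\rm Im}\,\zeta$, so $\zeta\in\Sigma$ if $b$ is
large. At the other points of $\Gamma(x)$ we have $|\zeta|\le C|x|$. Hence
$\cN u(x)\le Ce^{C|x|^\gamma}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
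If $\cM\X\subset\X$, then $\X\subset L^1_*$, and Theorem~\ref{T1} applies.

A member $g$ of a K\"othe function space is integrable over every set of finite
measure. This implies $\sup_{|E|\le1}\int_E|g|<\infty$. Indeed, if $|E_j|\le1$
and $\int_{E_j}|g|\ge4^j$, then $E_j$ has a subset of measure at most $2^{-j}$ on
which the integral is at least $2^j$, and the union of these subsets gives a
contradiction. So $g$ satisfies \eqref{H1}-\eqref{H2}, and (i) implies
$\cM\X\subset\Y$ by Theorem~\ref{T1}. This inclusion forces boundedness: if
$\|f_j\|_\X\le2^{-j}$ and $\|\cM f_j\|_\Y\ge j$, then $\sum|f_j|\in\X$ but
$\cM(\sum|f_j|)\notin\Y$. Thus (i) implies (iii). By Theorem~\ref{T1}, (iii)
implies (ii), and (ii) contains (i).
\end{proof}

Two lemmas precede the proof of Theorem~\ref{T3}. Let $\Y$ be regular, and let
$u$ be a null-solution with $\cN u\in\Y$. Fix $k$ with $G_u:=\cT_ku\in\Y$. By
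\eqref{tr}, for smooth $\psi$ and any $a\in\R^d$,
\begin{equation}\label{bump}
|\langle T_u,\psi\chi_{a,\rho}\rangle|
\le C\rho^d\|\psi\chi_{a,\rho}\|_{k,\rho}\,G_u(x)\quad\text{if }|x-a|\le\rho .
\end{equation}

\begin{lemma}\label{Lid}
Suppose that $\Y$ is regular, \eqref{S} holds, and $J|_\Pi$ is onto. Let $u$ be a
null-solution with $\cN u\in\Y$ and nontangential trace $fe_1$, where $f\ge0$.
Then $f\in L^1_{\rm loc}(\R^d\setminus Z)$. If $\varphi\in C_c^\infty(\R^d)$ and
$q\in\Pi$ are real, $J\varphi=Jq$, and $(\varphi-q)f$ does not change sign, then
$(\varphi-q)f$ is integrable and
\begin{equation}\label{id}
\langle T_u,\varphi\rangle=\Big(\int_{\R^d}(\varphi-q)f\Big)e_1 .
\end{equation}
\end{lemma}

\begin{proof}
The set $Z$ is finite; let $O:=\R^d\setminus Z$. Suppose that a nonzero finite
singular measure $\mu$ with compact support satisfies \eqref{dom}. Since $\Ml\mu$
has compact support, it belongs to $\Y$. By \eqref{S}, $\mu$ has an atom, and by
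\eqref{nu} this atom lies in $Z$. So Theorem~\ref{Ttrace} applies in $O$, and
$T_u=fe_1$ there.

By \eqref{nu}, $|x-a|^{-d-\nu(a)}\one_{B(a,1)}\notin\Y$. Since $G_u\in\Y$, it
follows that
\[
\liminf_{x\to a}|x-a|^{d+\nu(a)}G_u(x)=0,\qquad a\in Z .
\]
The function $\psi:=\varphi-q$ has $J\psi=0$, so
$\|\psi\chi_{a,\rho}\|_{k,\rho}\le C\rho^{\nu(a)}$ for $\rho\le1$. By
\eqref{bump} with $\rho=|x-a|$, there are $\rho_{a,j}\to0$ with
$\langle T_u,\psi\chi_{a,\rho_{a,j}}\rangle\to0$. Similarly, if
$\nu(\infty)\ge1$, then
$\liminf_{|x|\to\infty}|x|^{d+\nu(\infty)-1}G_u(x)=0$, while
$\|q\chi_{0,R}\|_{k,R}\le CR^{\nu(\infty)-1}$ for $R\ge1$. So there are
$R_j\to\infty$ with $\langle T_u,q\chi_{0,R_j}\rangle\to0$. This is trivial if
$\nu(\infty)=0$, since then $q=0$.

For large $j$, the functions
$\theta_j:=\chi_{0,R_j}-\sum_{a\in Z}\chi_{a,\rho_{a,j}}$ belong to
$C_c^\infty(O)$ and take values in $[0,1]$. They tend to $1$ in $O$, and
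\[
\Big(\int\psi\theta_jf\Big)e_1=\langle T_u,\psi\theta_j\rangle
\longrightarrow\langle T_u,\varphi\rangle .
\]
By Fatou's lemma $\psi f$ is integrable, and dominated convergence gives
\eqref{id}.
\end{proof}

Suppose now that $\nu$ is poised and $Z\ne\emptyset$. Fix $r_0<1<R_0$ such that
the balls $B(a,4r_0)$, $a\in Z$, are disjoint and lie in $B(0,R_0)$. Put
$\omega_0(y):=\omega(y)/(1+|y|)$. We sort the points $x\notin Z$ into three
regions. In the first two we define $a$, $s$, $N$ as indicated, and write
\[
\Lambda_0(x,y):=s^{1-d-N}\frac{|y-a|^N}{s+|y-a|}.
\]
The following comparisons are immediate from the definition of $\Lambda$.
\begin{enumerate}
\item[(I)] $s:=|x-a|<r_0$ for some $a\in Z$, and $N:=\nu(a)$. Then
$\Lambda\approx\Lambda_0$ for $|y-a|<4r_0$. Also
$\Lambda\ge c\,s^{1-d-N}\omega_0(y)$ for all $y$, and the two sides are comparable
for $|y-a|\ge2r_0$.
\item[(II)] $s:=|x|>4R_0$, $a:=0$, and $N:=\nu(\infty)$. Then
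$\Lambda\approx\Lambda_0$ for $|y|\ge R_0$. Also
$\Lambda\ge c\,s^{-d-N}\omega_0(y)$ for all $y$, and the two sides are comparable
for $|y|\le2R_0$.
\item[(III)] For all other $x$, $\Lambda\approx\omega_0(y)$.
\end{enumerate}
In (I) and (II) we have $N\ge1$ and $s\approx\delta(x)$. Let $N_*$ be the largest
value of $\nu$ on $Z\cup\{\infty\}$, and put
$\|\theta\|_*:=\max_{j\le N_*}\|\nabla^j\theta\|_\infty$. The coefficients of
$H\theta$ are bounded by $C\|\theta\|_*$. So Taylor's formula at the points of $Z$
gives
\begin{equation}\label{herm}
|\theta-H\theta|\le C\|\theta\|_*\,\omega_0\quad\text{in }\R^d .
\end{equation}

\begin{lemma}\label{Lker}
Let $x\notin Z$, and let $\psi$ be smooth, with
$|\nabla^j\psi(y)|\le(\delta(x)+|x-y|)^{-d-j}$ for all $y$ and all $j\le N_*$. Then
$|\psi-H\psi|\le C\Lambda(x,\cdot)$, with $C$ independent of $x$ and $\psi$.
\end{lemma}

\begin{proof}
In region (III) this is \eqref{herm}. In regions (I) and (II), let $q$ be the
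Taylor polynomial of $\psi$ at $a$ of degree $N-1$. Since
$|\nabla^j\psi|\le Cs^{-d-j}$, we have $|\psi-q|\le C\Lambda_0(x,\cdot)$: use
Taylor's formula for $|y-a|\le s$, and estimate $\psi$ and each term of $q$
separately for $|y-a|>s$.

In region (I), put $\psi_0:=\chi_{a,2r_0}(\psi-q)$ and
$\theta:=\chi_{a,2r_0}q+(1-\chi_{a,2r_0})\psi$. Then $\psi=\psi_0+\theta$ and
$\|\theta\|_*\le Cs^{1-d-N}$. In region (II), put
$\psi_0:=(1-\chi_{0,R_0})(\psi-q)$ and $\theta:=\chi_{0,R_0}(\psi-q)$. Then
$\psi=q+\psi_0+\theta$, with $q\in\Pi$ and $\|\theta\|_*\le Cs^{-d-N}$.

In both cases $J\psi_0=0$, so $\psi-H\psi=\psi_0+(\theta-H\theta)$. The first
term is supported where $\Lambda\approx\Lambda_0$. The second is controlled by
\eqref{herm} and the lower bounds for $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We shall use that, by Theorem~\ref{A1},
\begin{equation}\label{Phi}
|\nabla^j\Phi_{z,t}(y)|\le C_j(t+|x-y|)^{-d-j}\quad\text{if }(z,t)\in\Gamma(x).
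\end{equation}

\emph{Sufficiency in} (a). Let $u$ solve \eqref{D} with $f=0$. For each real
$\varphi\in C_c^\infty(\R^d)$ there is a real $q\in\Pi$ with $Jq=J\varphi$. Hence
$T_u=0$ by Lemma~\ref{Lid}. Since $G_u$ is finite somewhere, $\Theta_ku(0,R)$ is
bounded for $R\ge1$. Theorem~\ref{TPL} gives $u=0$.

\smallskip
\emph{Necessity in} (a). If $J|_\Pi$ is not onto, some nonzero finite combination
$T$ of the distributions $\partial^\alpha\delta_a$, with $a\in Z$ and
$|\alpha|<\nu(a)$, annihilates $\Pi$. Here $\delta_a$ is the Dirac mass at $a$.
If instead \eqref{S} fails for a measure $\mu$, then $L^\infty(\mu)$ has infinite
dimension, so some nonzero $T=h\mu$ with $h\in L^\infty(\mu)$ annihilates $\Pi$.

In either case $u(x,t):=\langle T,\Phi_{x,t}\rangle e_1$ is a null-solution. It
is not zero, because $u(\cdot,t)\to Te_1$ in the sense of distributions. By
Theorem~\ref{A1}, its nontangential trace vanishes a.e. The function $\cN u$ is
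dominated by a finite sum of terms $C|x-a|^{-d-|\alpha|}$, with $|\alpha|<\nu(a)$,
in the first case, and by $C(1+\Ml\mu)$ in the second. So $\one_B\,\cN u\in\Y$ for
every ball $B$. We may subtract from $\Phi_{z,t}$ its Taylor polynomial at $0$ of
degree $\nu(\infty)-1$ without changing $u$. Then \eqref{Phi} gives
$\cN u(x)\le C|x|^{-d-\nu(\infty)}$ for large $|x|$. Thus $\cN u\in\Y$, and
uniqueness fails.

\smallskip
\emph{Sufficiency in} (b). Uniqueness follows from (a). If $\nu\equiv0$,
existence follows from Theorem~\ref{A1}. So let $Z\ne\emptyset$ and $f\in\X$.
Since $\cM_\nu f$ is finite somewhere, $\int\omega_0|f|<\infty$. By \eqref{herm},
applied to $\Phi_{x,t}$ and its derivatives in $(x,t)$, the integral \eqref{sol}
converges and may be differentiated under the integral sign. It therefore defines
a null-solution $u$.

Fix $x\notin Z$, and put $\rho:=\delta(x)/4$ and
$\psi_{z,t}:=(1-\chi_{x,\rho})\Phi_{z,t}$. Since $H\psi_{z,t}=H\Phi_{z,t}$,
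\begin{equation}\label{split}
u(z,t)=\cP(\chi_{x,\rho}f)(z,t)+\int_{\R^d}(\psi_{z,t}-H\psi_{z,t})f .
\end{equation}
Let $(z,t)\in\Gamma(x)$. As $\omega\approx\omega(x)$ on $B(x,2\rho)$, the first
term is at most $C\cM(\omega f)(x)/\omega(x)$. By \eqref{Phi} and
Lemma~\ref{Lker}, the second is at most $C\int\Lambda(x,y)|f(y)|\,dy$. Hence
$\cN u\le C\cM_\nu f\in\Y$.

Next, the Poisson kernel and its tangential derivatives vanish at $t=0$ away from
the origin. So $\|\psi_{z,t}\|_*\le C_xt$ for $z\in B(x,\rho/2)$. By
\eqref{herm} and \eqref{split}, $u$ has nontangential trace $f$ a.e.\ in
$B(x,\rho/2)$, and therefore a.e.\ in $\R^d$.

\smallskip
\emph{Necessity in} (b). By (a), condition \eqref{S} holds and $J|_\Pi$ is onto.
If $J|_\Pi$ is not injective, its kernel contains a real $q\ne0$. Since
$\X\neq\{0\}$, there is a set $E$ of positive measure with $\one_E\in\X$, on which
$q>0$ throughout or $q<0$ throughout. Then \eqref{id}, with $f=\one_E$ and
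$\varphi=0$, gives $\int_Eq=0$, which is absurd. So $\nu$ is poised.

Let $0\le f\in\X$, and let $u$ be the solution with datum $fe_1$. We must show
that $\cM_\nu f\in\Y$. By \eqref{id} and \eqref{bump},
\begin{equation}\label{small}
\rho^{-d}\int_{B(x,\rho)}f\le CG_u(x)\quad\text{if }B(x,4\rho)\cap Z=\emptyset .
\end{equation}
This settles the case $\nu\equiv0$, so let $Z\neq\emptyset$. If
$\rho>\delta(x)/4$ and $y\in B(x,\rho)$, then
$\rho^{-d}\omega(y)/\omega(x)\le C\Lambda(x,y)$. In view of this and
\eqref{small}, it suffices to show that
$\Lambda f:=\int\Lambda(\cdot,y)f(y)\,dy$ belongs to $\Y$.

Splitting $f$ into finitely many pieces, we may assume that none of the functions
$y_i-a_i$, with $a\in Z\cup\{0\}$ and $1\le i\le d$, changes sign on $\{f>0\}$.
Constants may now depend on $f$. We apply \eqref{id} and \eqref{bump} to the
functions listed below, and sum over $\alpha$, using
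$\sum_{|\alpha|=j}|y^\alpha|\approx|y|^j$.

Let $x$ be in region (I). Take $q=0$, and take first
$\varphi=(y-a)^\alpha\chi_{a,2s}$ with $|\alpha|=N$, then
$\varphi=(y-a)^\alpha(\chi_{a,2r_0}-\chi_{a,s})$ with $|\alpha|=N-1$. We get
\begin{align*}
\int_{|y-a|<2s}|y-a|^Nf&\le Cs^{d+N}G_u(x),\\
\int_{2s<|y-a|<2r_0}|y-a|^{N-1}f&\le C+Cs^{d+N-1}G_u(x).
\end{align*}
Let $x$ be in region (II). Take first $q=0$ and
$\varphi=y^\alpha(\chi_{0,2s}-\chi_{0,R_0})$ with $|\alpha|=N$, then $q=y^\alpha$
and $\varphi=y^\alpha\chi_{0,s}$ with $|\alpha|=N-1$. We get
\begin{align*}
\int_{2R_0<|y|<2s}|y|^Nf&\le C+Cs^{d+N}G_u(x),\\
\int_{|y|>2s}|y|^{N-1}f&\le Cs^{d+N-1}G_u(x).
\end{align*}
The first and last of these four estimates, together with
$f\in L^1_{\rm loc}(\R^d\setminus Z)$, show that $\int\omega_0f<\infty$. The
comparisons (I)--(III) now give
\[
\Lambda f(x)\le CG_u(x)+C
\begin{cases}
|x-a|^{1-d-\nu(a)}&\text{in region (I)},\\
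|x|^{-d-\nu(\infty)}&\text{in region (II)},\\
1&\text{in region (III)}.
\end{cases}
\]
By \eqref{nu}, the right side belongs to $\Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
Since $w\in A_{p/r}$ for small $r$, the lattice $\Y:=L^p(w)$ is regular by
Lemma~\ref{Lreg}. As in the proof of Corollary~\ref{C2}, if $\cM$ maps a weighted
$L^p$ space into itself then it is bounded there, and by Muckenhoupt's theorem
this happens exactly for $A_p$ weights (see \cite{GR}). Write
$\tilde\omega:=\omega\delta^{d-1}$, $v:=w\omega^{-p}$ and
$\tilde v:=w\tilde\omega^{-p}$.

Suppose the problem is well-posed. By Theorem~\ref{T3}, $\nu$ is poised and
$\cM_\nu\Y\subset\Y$. If $\nu\equiv0$, then $w\in A_p$. Otherwise both
$\cM(\omega f)/\omega$ and $\cM(\tilde\omega f)/\tilde\omega$ are at most
$C\cM_\nu f$. For the latter, note that on $B(x,\rho)$ we have
$\delta\approx\delta(x)$ if $\rho\le\delta(x)/2$, and $\delta\le3\rho$ otherwise.
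So $\cM$ preserves $L^p(v)$ and $L^p(\tilde v)$, which is \eqref{Ap}.

Conversely, the case $w\in A_p$ is covered by Theorem~\ref{T1}. Assume
\eqref{Ap}. Then $\omega\Y=L^p(v)\subset L^1_{\rm loc}$. By Lemma~\ref{Lsing},
applied to restrictions of $\mu$ to compact sets disjoint from $Z$, condition
\eqref{S} holds. We check that the given $\nu$ is the one defined by \eqref{nu}.
The inclusion $\omega\Y\subset L^1_{\rm loc}$ excludes
$|x-a|^{-d-\nu(a)}\one_{B(a,1)}$ from $\Y$ for every $a\in\R^d$, where $\nu:=0$
off $Z$. For $a\in Z$, the function $|x-a|^{1-d-\nu(a)}\one_{B(a,1)}$ lies in $\Y$
because $\tilde v\in L^1_{\rm loc}$. The function $(1+|x|)^{-d-\nu(\infty)}$ lies
in $\Y$ because $\cM\one_{B(0,1)}\in L^p(v)$. The function
$(1+|x|)^{1-d-\nu(\infty)}$ does not, because $\int\tilde v=\infty$.

It remains to bound the operator with kernel $\Lambda$ on $L^p(w)$. The part of
the kernel where $|x-y|\le2\delta(x)$ contributes at most $C\cM(\omega f)/\omega$.
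Since $\delta(y)\le\delta(x)+|x-y|$, the part where $|x-y|\le4\delta(y)$ is at
most
\[
\frac{\tilde\omega(y)}{\tilde\omega(x)}\,\delta(y)^{-d}\,\one_{\{|x-y|\le4\delta(y)\}} .
\]
The kernel $\delta(y)^{-d}\one_{\{|x-y|\le4\delta(y)\}}$ defines a bounded
operator on $L^p(\tilde v)$, because its adjoint is dominated by $C\cM$ and
$\tilde v^{1-p'}\in A_{p'}$. For the remaining pairs,
$\delta(x)+\delta(y)<\frac34|x-y|$. So the points of $Z$ nearest to $x$ and to $y$
are distinct, and their distance is comparable to $|x-y|$. Thus $x,y$ lie in a
fixed ball, and $\Lambda(x,y)\le C\omega(y)/\tilde\omega(x)$. This part is bounded
because $L^p(v)\subset L^1_{\rm loc}$ and $\tilde v\in L^1_{\rm loc}$.
\end{proof}

Finally, we show that the hypotheses on $\Y$ in Theorems~\ref{T1} and \ref{T3}
cannot be removed. Both lattices below satisfy \eqref{H1} and \eqref{S}, and have
$Z=\emptyset$ and $\nu(\infty)=\infty$. So $J|_\Pi$ is onto, but $\nu$ is not
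poised. Neither lattice is preserved by $\cM$.

\begin{lemma}\label{Lexp}
Let $n=2$, and let $L=L_b$ be as in \eqref{Lb} with $b=\kappa$. Then
$e^xL^\infty(\R)$ is not a uniqueness class, while the $e^xL^2(\R)$-Dirichlet
problem is well-posed.
\end{lemma}

\begin{proof}
In the variable $\zeta$, the cone $\Gamma(x)$ becomes
$\{x-2\kappa\,{\rm Im}\,\zeta<{\rm Re}\,\zeta<x\}$, and there $|e^\zeta|\le e^x$.
So $u={\rm Im}\,e^\zeta$ proves the first claim.

For the second, we may assume that data and solutions are real. The Cauchy
integral of an $L^2$ function has its nontangential maximal functions in $L^2$.
Hence a solution is given by
\[
u=\frac1\pi\,{\rm Im}\Big(e^\zeta\int_\R\frac{e^{-y}f(y)}{y-\zeta}\,dy\Big).
\]
Now let $u$ have zero trace, with $\cN u=e^xg$ and $g\in L^2$. Then $u$ is
$1$-moderate by \eqref{FS}, and $T_u=0$ by dominated convergence. By
Lemma~\ref{Lbd} and Schwarz reflection, $u={\rm Im}\,E(\zeta)$ with $E$ entire
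and real on $\R$. The ray ${\rm Re}\,\zeta=x$ lies in the closure of $\Gamma(x)$,
so $|{\rm Im}\,E(x+it)|\le e^xg(x)$ for all real $t$. The interior gradient
estimate for harmonic functions gives $|E'(x+it)|\le Ce^x\int_{x-1}^{x+1}g$. Thus
$e^{-\zeta}E'(\zeta)$ is bounded and tends to $0$ as $x\to\infty$. By Liouville's
theorem $E'=0$, and so $u=0$.
\end{proof}

\section{A Fatou Type Theorem}\label{S5}

In \cite[Theorem~1.6]{DMMM}, the Poisson formula is proved under the assumption
$\cN u\in L^1_*$ for reflection invariant systems. Our tools show that no symmetry
is needed, and that much less may be assumed about $\cN u$.

\begin{theorem}
Let $u$ be a null-solution such that $\cN u$ is locally integrable and satisfies
\eqref{H2}. Then the nontangential trace $f$ of $u$ exists a.e. If $f\in L^1_*$,
then $u=\cP f$. In particular, both conclusions hold whenever $\cN u\in L^1_*$.
\end{theorem}

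\begin{proof}
By \eqref{FS}, $\Theta_ku(0,R)\le Ce^{C\sqrt R}$ for $R\ge1$ and some $k\ge d$.
Since $|\langle T_u,\varphi\rangle|\le\int|\varphi|\,\cN u$, the distribution
$T_u$ is a function $f$ with $|f|\le\cN u$ a.e. By Lemma~\ref{Lbd},
$u-\cP(f\one_{B(0,2R)})$ vanishes continuously on $B(0,R)$. By Theorem~\ref{A1},
$f$ is therefore the nontangential trace of $u$. The rest is Theorem~\ref{TPL}.
\end{proof}

\appendix
\section{Auxiliary Results}

The Poisson kernel was constructed in \cite{ADN}. For the formulation below, see
\cite[Theorems~2.4 and~3.1]{MMMM16} and \cite[Theorems~1 and~2]{MMMM19}. The
assertion about measures follows from the size estimate and the classical result
for the harmonic Poisson kernel.

\begin{theorem}\label{A1}
There is a matrix-valued function $K(x,t)=P_t(x)$, smooth in
$\overline{\R^n_+}\setminus\{0\}$ and homogeneous of degree $-d$, whose columns
are null-solutions, such that $\int_{\R^d}P_t$ is the identity matrix and
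\[
|K(x,t)|\le\frac{Ct}{(t+|x|)^n},\qquad
|\partial^\beta K(x,t)|\le\frac{C_\beta}{(t+|x|)^{d+|\beta|}} .
\]
If $f\in L^1_*$, then $\cP f$ is a null-solution with nontangential trace $f$
a.e., and $\cN(\cP f)\le C\cM f$. If $\mu$ is a finite singular measure, then
$(|P_t|*\mu)(x)$ has nontangential limit $0$ a.e., and its nontangential maximal
function is at most $C\cM\mu$.
\end{theorem}

The second result combines the standard interior estimate with the estimate near
a flat boundary from \cite{ADN}; see also \cite{DMMM}.

\begin{theorem}\label{A2}
Let $\mathcal{B}\subset\R^n$ be the open ball with center $X\in\R^n_+$ and radius
$s$. Let $u$ be a null-solution in $\mathcal{B}\cap\R^n_+$ which is smooth up to
the (possibly empty) set $\mathcal{B}\cap\partial\R^n_+$ and vanishes there. Then,
with $C=C(L)$,
\begin{equation}\label{grad}
|\nabla u(X)|\le\frac Cs\sup_{\mathcal{B}\cap\R^n_+}|u| .
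\end{equation}
\end{theorem}

If $\mathcal{B}\subset\R^n_+$, iterating \eqref{grad} with radius $s/|\beta|$
gives
\begin{equation}\label{an}
|\partial^\beta u(X)|\le C^{|\beta|}|\beta|!\,s^{-|\beta|}\sup_{\mathcal{B}}|u| .
\end{equation}
In particular, null-solutions are real-analytic, and locally bounded families of
them are normal.

\end{document}
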